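\documentclass[11pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dfn*}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}

\numberwithin{equation}{section}

\begin{document}

\title{The optimal converse to Maz'ya's inequality for capacities under curvature lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
E.~Milman showed that on a weighted manifold with Bakry--\'Emery curvature at least $-\kappa$, an Orlicz-Sobolev inequality with an $L_q$ gradient term implies a dimension independent isoperimetric inequality. We determine exactly the best possible conclusion of this theorem, for all values of the parameters and for sets of any given measure: it is given by an explicit family of measures on the line. The same family governs the converse to Maz'ya's inequality for an arbitrary $q$-capacity profile, $1<q\leq\infty$. We evaluate the optimal bound up to universal constants, and find that the correct power of a small Sobolev constant is $q$ rather than $\max(q,2)$. We also obtain the sharp Buser--Ledoux inequality for all $\kappa \geq 0$ and $1<q<\infty$. For $\kappa=0$ and $q=2$ it states that the spectral gap is at most $\pi^2/4$ times the square of the Cheeger constant.
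\end{abstract}

\section{Introduction}

Maz'ya's theory of capacities \cite{MazyaBook} converts isoperimetric inequalities into functional ones. Under a lower bound on the curvature one can also go in the opposite direction, and the purpose of this work is to do so without any loss. We first fix the setting, which is that of \cite{MilConverse}.

Let $\Omega=(M,g)$ be a smooth complete connected oriented Riemannian manifold of dimension at least $2$, or the real line. Let $d$ be its geodesic distance and $\mu$ a Borel probability measure on $\Omega$. We write $\F$ for the functions which are Lipschitz on every ball, and $\abs{\nabla f}(x):=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$. Throughout, $\kappa\geq 0$, and $p=q/(q-1)$ is the exponent conjugate to $q$.

\begin{dfn*}
For $1\leq q\leq\infty$ and $0<a\leq b<1$, the $q$-capacity profile is:
\[
Cap_q(a,b)=Cap^\mu_q(a,b):=\inf\norm{\abs{\nabla\Phi}}_{L_q(\mu)} ~,
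\]
where $\Phi:\Omega\to[0,1]$ ranges over the functions in $\F$ with $\mu\set{\Phi=1}\geq a$ and $\mu\set{\Phi=0}\geq 1-b$.
\end{dfn*}

\begin{dfn*}
The \emph{smooth $\kappa$-semi-convexity assumptions} hold if $d\mu=e^{-\psi}dvol_M$ with $\psi\in C^2(M)$ and $Ric_g+Hess_g\psi\geq-\kappa g$. The \emph{$\kappa$-semi-convexity assumptions} hold if $\mu$ is a total-variation limit of such measures on $\Omega$.
\end{dfn*}

The case $\kappa=0$ includes all absolutely continuous log-concave probability measures on $\Real^n$.

The $1$-capacity profile carries the isoperimetric information on the space, and Maz'ya's inequality \cite[p.~105]{MazyaBook} states that for $1<q<\infty$:
\[
Cap_q(a,1/2)\geq\brac{\int_a^{1/2}\frac{ds}{Cap_1(s,1/2)^p}}^{-1/p} ~.
\]
Building on work of Buser \cite{Buser}, Bakry--Ledoux \cite{BakryLedoux} and Ledoux \cite{Ledoux}, E.~Milman proved a dimension independent converse, first for $\kappa=0$ \cite{MilRole} and then for all $\kappa \geq 0$ \cite{MilConverse}. These proofs use the diffusion semi-group, and lose constant factors. As we will see, for $q<2$ the estimate of \cite{MilConverse} also has the wrong order of magnitude when the curvature term dominates.

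We show that the problem is exactly one-dimensional. Call a probability measure on an interval a \emph{model measure} if its density is proportional to $\exp(Hx+\kappa x^2/2)$ for some $H \in \Real$. Our results, all under the $\kappa$-semi-convexity assumptions, are the following.
\begin{itemize}
\item
For each $t \in (0,1/2]$ there is a model measure which satisfies every Orlicz-Sobolev inequality of the class treated in \cite{MilConverse} that $\mu$ does, \emph{with the same constant}, and whose isoperimetric profile at $t$ is no larger than that of $\mu$. This identifies the best possible conclusion in the main theorem of \cite{MilConverse}. For $\kappa=0$, the model measure is a $1$-Lipschitz image of $\mu$ (Theorem \ref{thm:main}).
\item
A similar exact reduction holds for an arbitrary lower bound on the $q$-capacity profile, $1<q\leq\infty$ (Theorem \ref{thm:cap}).
\item
Among all spaces with a given Cheeger constant $h$, the first non-trivial eigenvalue of the $q$-Laplacian is largest for the even model measure. In particular, for $\kappa=0$ the spectral gap is at most $\frac{\pi^2}{4}h^2$ (Theorem \ref{thm:Buser}).
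\item
The optimal bound has a closed form, up to a universal factor in the Sobolev constant (Theorem \ref{thm:explicit}).
\end{itemize}
One case is not settled exactly. If $\kappa>0$ and the Orlicz function violates the growth condition imposed in \cite{MilConverse}, we find the optimal consequence of the associated capacitary inequality, but not that of the Orlicz-Sobolev inequality itself.

In place of the semi-group we use the distance from an isoperimetric minimizer, following Gromov \cite{Gromov}, Buser \cite{Buser} and Milman \cite{MilDuke,MilCDD}. The model measures are those which appear in \cite{MilCDD} in the isoperimetric problem under a diameter bound. The Heintze--Karcher theorem only bounds the law of the distance function from above, whereas testing a Sobolev inequality also requires lower bounds on the measure of level sets. The main work lies in overcoming this without loss, and in choosing the right minimizer.

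Section \ref{sec:defs} contains definitions and earlier results. The model measures are studied in Section \ref{sec:caps}, and the theorems are stated and proved in Section \ref{sec:new}.

\section{Definitions and Preliminaries} \label{sec:defs}

\subsection{Isoperimetric Inequalities}

For a Borel set $A$ with open $\eps$-neighborhood $A_\eps$, set $\mu^+(A):=\liminf_{\eps\to0}\mu(A_\eps\setminus A)/\eps$. The isoperimetric profile, its symmetrization on $(0,1/2]$, and the Cheeger constant are:
\[
I(t):=\inf_{\mu(A)=t}\mu^+(A) ~,\quad \tilde I(t):=\min(I(t),I(1-t)) ~,\quad h:=\inf_{0<t\leq1/2}\frac{\tilde I(t)}{t} ~.
\]
For continuous non-decreasing $F$, the inequalities $\tilde I\geq F$ and $Cap_1(\cdot,1/2)\geq F$ are equivalent \cite[Corollary 3.4]{MilConverse}, so we state our conclusions in terms of $\tilde I$.

\subsection{Functional Inequalities}

Let $\NN$ be the class of increasing continuous bijections of $\Real_+$. For $N\in\NN$, not necessarily convex, put:
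\[
\norm{f}_{N(\mu)}:=\inf\set{\lambda>0 \; ; \; \int N(|f|/\lambda)d\mu\leq1} ~,\qquad N^\wedge(t):=\frac{1}{N^{-1}(1/t)} ~.
\]
The $(N,q)$ Orlicz-Sobolev inequality with constant $D$ is the statement:
\begin{equation} \label{eq:OS}
\forall f\in\F\qquad D\norm{f-M_\mu f}_{N(\mu)}\leq\norm{\abs{\nabla f}}_{L_q(\mu)} ~,
\end{equation}
where $M_\mu f$ is any median of $f$. The best constant is denoted by $D_{N,q}(\mu)$. The growth condition mentioned in the Introduction is:
\begin{equation} \label{eq:growth}
1<q<\infty \quad\text{and}\quad N(x)^{1/q}/x \text{ is non-decreasing} ~.
\end{equation}
It is equivalent to $N^\wedge(t)/t^{1/q}$ being non-increasing.

We also denote by $\lambda_q(\mu)$ the best constant in the $q$-Poincar\'e inequality:
\[
\forall f\in\F\qquad \lambda_q(\mu)\inf_{c\in\Real}\int|f-c|^qd\mu\leq\int\abs{\nabla f}^qd\mu ~.
\]
Thus $\lambda_2(\mu)$ is the spectral gap.

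\subsection{Known Connections} \label{subsec:known}

Applying (\ref{eq:OS}) to the functions in the definition of capacity gives, for any $N$ and $q$:
\begin{equation} \label{eq:cap-inq}
Cap_q(a,1/2)\geq DN^\wedge(a)\qquad\forall a\in(0,1/2) ~.
\end{equation}
Conversely, under (\ref{eq:growth}), the inequality (\ref{eq:cap-inq}) implies (\ref{eq:OS}) with constant $D/4$. This version of a theorem of Maz'ya is \cite[Proposition 3.9]{MilConverse}.

The result we improve is \cite[Theorem 4.1]{MilConverse}. It states that under the $\kappa$-semi-convexity assumptions, if $N$ is convex and satisfies (\ref{eq:growth}), then (\ref{eq:OS}) implies:
\begin{equation} \label{eq:old}
\tilde I(t)\geq C_{N,q}\min\brac{D,\frac{D^r}{\kappa^{(r-1)/2}}}t^{1-1/q}N^\wedge(t) ~,\qquad r=\max(q,2) ~.
\end{equation}
The endpoint $q=\infty$ corresponds to concentration inequalities, and was treated up to constants in \cite{MilDuke}. For $\kappa=0$, Yu \cite{Yu} has recently found the sharp asymptotics as $t\to0$ of the bound implied by a log-Sobolev inequality, also by testing functions of the distance from a minimizer.

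The most studied case is Buser's inequality \cite{Buser}, an upper bound on $\lambda_2$ in terms of $h$. Agol and Benson (see \cite{Benson}) refined Buser's argument to a dimension dependent Sturm--Liouville estimate, and Matei \cite{Matei} gave a dimension dependent version for $\lambda_q$. Ledoux \cite{Ledoux} removed the dependence on the dimension for $q=2$. The best dimension independent estimates we know of are those of De Ponti and Mondino \cite{DePontiMondino}. They are sharp for the Gaussian measure under a positive curvature bound, and in our range they give:
\[
\lambda_2\leq\frac{4}{\pi}\inf_{s>0}\frac{s}{(1-e^{-s})^2}\,h^2\approx3.13\,h^2 \quad (\kappa=0) ~,\qquad \lambda_2\leq\max\brac{\tfrac{21}{10}\sqrt\kappa\,h,\tfrac{22}{5}h^2} ~.
\]
These hold on general $RCD$ spaces, which we do not consider. The constant $\pi^2/4$ is known to be optimal in a different problem, concerning the Dirichlet eigenvalue and the Dirichlet Cheeger constant of a convex Euclidean domain; see Parini \cite{Parini} and, for general exponents, Della Pietra \cite{DellaPietra}.

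\section{Capacities of Model Measures} \label{sec:caps}

\subsection{The model measures}

Given $v\in(0,1)$, $P>0$ and $H\in\Real$, we will always write:
\[
J(x):=P\exp(Hx+\kappa x^2/2) ~,\qquad V(x):=v+\int_0^xJ(y)dy ~.
\]

\begin{dfn*}
Assume that $V(\Real)\supset(0,1)$, which is automatic when $\kappa>0$. The model measure of type $(v,P,H)$ is the probability measure $\nu$ with density $J$ on the interval $V^{-1}(0,1)$. We denote its median by $m:=V^{-1}(1/2)$, and set $j_\nu:=J\circ V^{-1}$. The family of model measures with $J'(m)\geq0$ is denoted by $\M_\kappa$.
\end{dfn*}

The condition $J'(m)\geq0$ fixes an orientation, and holds whenever $v\leq1/2$ and $H\geq0$. Since $j_\nu(t)$ is the boundary measure of the left half-line of measure $t$, the profile of $\nu$ satisfies $\tilde I_\nu\leq j_\nu$. Model measures satisfy the $\kappa$-semi-convexity assumptions, as one sees by normalizing $J(x)\exp(-k\,d(x,\mathrm{supp}\,\nu)^4)dx$ and letting $k\to\infty$.

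For $\nu\in\M_\kappa$, there is $c\leq1/2$ such that:
\begin{equation} \label{eq:sym}
j_\nu(s)\text{ is a non-decreasing function of }|s-c| ~.
\end{equation}
If $\kappa>0$ this holds on all of $\Real$, with $c=V(-H/\kappa)$. If $\kappa=0$ then $j_\nu(s)=P+H(s-v)$ with $H\geq0$, and it holds on $(0,\infty)$ with $c=0$.

\subsection{The $q$-capacity profile}

When $\kappa>0$, half-lines need not be isoperimetric minimizers for $\nu$: a short interval around the minimum of $J$ may do better. Nevertheless, they are extremal for the capacity profile.

\begin{prop} \label{prop:model-cap}
Let $\nu\in\M_\kappa$, $1<q\leq\infty$ and $0<a<1/2$. Then:
\[
Cap^\nu_q(a,1/2)^{-p}=\int_a^{1/2}\frac{ds}{j_\nu(s)^p}=\int_{V^{-1}(a)}^mJ(x)^{1-p}dx ~.
\]
\end{prop}

\begin{proof}
The stated value is attained by the function $\Phi$ with $-\Phi'$ proportional to $J^{1-p}$ on $(V^{-1}(a),m)$ and zero elsewhere. Conversely, let $\Phi$ be admissible, and regard it as a function of $s=V(x)\in(0,1)$. Call an open interval $K$ a \emph{collar} if $0<\Phi<1$ on $K$ and $\Phi$ takes the values $0$ and $1$ at its two endpoints. Distinct collars are disjoint, each has length at most $\beta:=1/2-a$, and there is one between any point of $\set{\Phi=0}$ and any point of $\set{\Phi=1}$. By H\"older's inequality, every collar satisfies:
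\[
1\leq\norm{\abs{\nabla\Phi}}_{L_q(\nu)}\brac{\int_Kj_\nu^{-p}}^{1/p} ~.
\]
Setting $W(y):=\int_y^{y+\beta}j_\nu^{-p}$, it suffices to find a collar with $\int_Kj_\nu^{-p}\leq W(a)$. By (\ref{eq:sym}), $W$ is non-decreasing up to $c-\beta/2$ and non-increasing afterwards.

Suppose that $a\geq c-\beta/2$. Both $\set{\Phi=1}$ and $\set{\Phi=0}$ meet $[a,1)$, so some collar lies in an interval $[y,y+\beta]$ with $y\geq a$, and $W(y)\leq W(a)$.

Suppose that $a<c-\beta/2$, so that $\kappa>0$. If some collar $K$ misses $c$, then $\int_Kj_\nu^{-p}\leq W(c-\beta)\leq W(a)$, by (\ref{eq:sym}) and because $c-\beta\leq a$. Otherwise there is exactly one collar $K=(y,z)$, it contains $c$, and it separates $\set{\Phi=0}$ from $\set{\Phi=1}$. As $y<c\leq1/2$, the set $\set{\Phi=0}$ must be the one on the right. Hence $K\subset[a,1/2]$.
\end{proof}

\subsection{Orlicz-Sobolev and Hardy inequalities}

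We deduce that only monotone functions supported on the left half matter. The change of variables in the proof is a discrete form of one due to Maz'ya \cite[Chapter 2]{MazyaBook}.

\begin{prop} \label{prop:Hardy}
Let $\nu\in\M_\kappa$ and assume (\ref{eq:growth}). Then $D_{N,q}(\nu)\geq D$ if and only if:
\begin{equation} \label{eq:Hardy}
D\norm{g}_{N(\nu)}\leq\norm{\phi}_{L_q(\nu)} ~,\qquad g(x):=\int_x^\infty\phi(y)dy ~,
\end{equation}
for all continuous $\phi\geq0$ with compact support in $V^{-1}(0,1/2)$.
\end{prop}

\begin{proof}
Necessity is clear, so assume (\ref{eq:Hardy}). By density and Fatou's lemma, it extends to all non-negative $\phi\in L_q(\nu)$ vanishing on $(m,\infty)$. By (\ref{eq:growth}) we have $N(\lambda x)\leq\lambda^qN(x)$ for $\lambda\leq1$, and therefore $\norm{f}_{N(\nu)}^q\leq\norm{f_+}_{N(\nu)}^q+\norm{f_-}_{N(\nu)}^q$. So it is enough to prove $D\norm{f}_{N(\nu)}\leq\norm{f'}_{L_q(\nu)}$ for $f\geq0$ with $\nu\set{f=0}\geq1/2$ and $f'\in L_q(\nu)$.

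Fix $\delta>0$, let $a_i:=\nu\set{f\geq i\delta}$, and fix $n \geq 1$ with $a_n>0$. For $1\leq i\leq n$ put:
\[
f_i:=\min((f/\delta-i+1)_+,1) ~,\quad E_i:=\int|f_i'|^qd\nu ~,\quad r_i:=\sum_{k\leq i}E_k^{1-p} ~.
\]
By continuity of $f$, we have $E_i>0$ and $a_i<1/2$. The derivatives $f_i'$ have essentially disjoint supports. Hence the function $\Phi=r_i^{-1}\sum_{k\leq i}E_k^{1-p}f_k$, which is admissible for $Cap^\nu_q(a_i,1/2)$, has $\int|\Phi'|^qd\nu=r_i^{1-q}$. Writing $R(x):=\int_{\min(x,m)}^mJ^{1-p}$, Proposition \ref{prop:model-cap} yields $r_i\leq R(V^{-1}(a_i))$.

Let $U$ be the piecewise linear function with $U(0)=0$ and $U(r_i)=i\delta$ which is constant after $r_n$, and set $g:=U\circ R$. Then $g$ is non-increasing, vanishes on $[m,\infty)$, and satisfies $\nu\set{g\geq i\delta}\geq a_i$ for $i\leq n$. Moreover:
\[
\int|g'|^qd\nu\leq\int_0^\infty U'(r)^qdr=\delta^q\sum_{i\leq n}E_i\leq\int|f'|^qd\nu ~.
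\]
Thus (\ref{eq:Hardy}) gives $D\norm{\delta\min(\lfloor f/\delta\rfloor,n)}_{N(\nu)}\leq\norm{f'}_{L_q(\nu)}$. Take the supremum over $n$, let $\delta\to0$, and use Fatou's lemma.
\end{proof}

\section{The Converse Statement} \label{sec:new}

Throughout this section, $(\Omega,d,\mu)$ satisfies the $\kappa$-semi-convexity assumptions, and $t\in(0,1/2]$ is such that $\tilde I(t)<\infty$ (otherwise there is nothing to estimate). Our main result is:

\begin{thm} \label{thm:main}
There exists $\nu\in\M_\kappa$ with $j_\nu(t)\leq\tilde I(t)$, such that $D_{N,q}(\nu)\geq D_{N,q}(\mu)$ for all $N\in\NN$ and $q$ satisfying (\ref{eq:growth}). Consequently, for such $N$ and $q$, the Orlicz-Sobolev inequality (\ref{eq:OS}) implies:
\begin{equation} \label{eq:optimal}
\tilde I(t)\geq\inf\set{j_\nu(t) \; ; \; \nu\in\M_\kappa\text{ satisfies the Hardy inequality (\ref{eq:Hardy})}} ~,
\end{equation}
and this is best possible for every choice of $N,q,D,\kappa$ and $t$.

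If $\kappa=0$, then $\nu$ is the image of $\mu$ under a $1$-Lipschitz map.
\end{thm}

\begin{rem}
For $\kappa=0$ it follows that $\nu$ inherits from $\mu$, with the same constant, every inequality which is preserved by contractions. So for (\ref{eq:OS}) with arbitrary $N$ and $q$, and for log-Sobolev or concentration inequalities, the optimal isoperimetric consequence is determined by the truncated exponential measures (including the uniform and the one-sided exponential ones).
\end{rem}

For capacities no growth condition is needed, whatever the value of $\kappa$.

\begin{thm} \label{thm:cap}
There exist $\nu\in\M_\kappa$ and $v\in[t,1/2]$ with $j_\nu(v)\leq\tilde I(t)$, such that for all $1<q\leq\infty$ and $0<a<1/2$:
\[
Cap^\mu_q(a,1/2)\leq Cap_q^\nu(a,1/2)=\brac{\int_a^{1/2}\frac{ds}{j_\nu(s)^p}}^{-1/p} ~.
\]
Consequently, for any function $G$ and any non-decreasing function $F$, the implication $Cap_q(\cdot,1/2)\geq G\Rightarrow\tilde I\geq F$ holds under the $\kappa$-semi-convexity assumptions if and only if it holds for the measures in $\M_\kappa$.
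\end{thm}

For Buser's inequality there is a single extremal measure. Given $b>0$, define $L_b$ by $b\int_0^{L_b}e^{\kappa x^2/2}dx=1$, and let $\sigma_b$ have density $\frac b2e^{\kappa x^2/2}$ on $[-L_b,L_b]$.

\begin{thm} \label{thm:Buser}
Let $1<q<\infty$ and let $h$ be the Cheeger constant of $\mu$. Then:
\[
\lambda_q(\mu)\leq\lambda_q(\sigma_h) ~,
\]
where the right-hand side is read as $0$ if $h=0$. The Cheeger constant of $\sigma_h$ is $h$, so this is sharp for all $q$, $\kappa$ and $h$. In particular, when $\kappa=0$:
\[
\lambda_2(\mu)\leq\frac{\pi^2}{4}h^2 ~.
\]
\end{thm}

Finally, we evaluate (\ref{eq:optimal}). Put $\ell(x):=\min(q,\log(e+1/x))$, with $\ell(\infty)=1$, and:
\[
\Gamma(t,P):=P^{1/q}\max\brac{\frac{P}{t\,\ell(t)},\sqrt{\frac{\kappa}{\ell(P/\sqrt\kappa)}}}^{1-1/q} ~.
\]
Since $\ell(x)$ is non-increasing and $x\ell(x)$ is increasing, $\Gamma$ is non-increasing in $t$ and non-decreasing in $P$.

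\begin{thm} \label{thm:explicit}
\begin{enumerate}
\item
For all $1\leq q\leq\infty$:
\[
Cap_q(t/2,1/2)\leq33\,\Gamma(t,\tilde I(t)) ~.
\]
Hence (\ref{eq:OS}) implies $DN^\wedge(t/2)\leq33\,\Gamma(t,\tilde I(t))$ for every $N\in\NN$, and $DN^\wedge(t)\leq66\,\Gamma(t,\tilde I(t))$ under (\ref{eq:growth}).
\item
Assume (\ref{eq:growth}). For every $t\in(0,1/2]$ and $P>0$, there is a measure $\nu$ on $\Real$ satisfying the $\kappa$-semi-convexity assumptions, with $\tilde I_\nu(t)\leq P$ and $D_{N,q}(\nu)N^\wedge(t)\geq\Gamma(t,P)/72$.
\end{enumerate}
\end{thm}

\begin{rem}
Using only $\ell\geq1$, we see that (\ref{eq:OS}) and (\ref{eq:growth}) imply, with $c=1/66$:
\begin{equation} \label{eq:simple}
\tilde I(t)\geq\min\brac{cD\,t^{1-1/q}N^\wedge(t),\frac{(cDN^\wedge(t))^q}{\kappa^{(q-1)/2}}} ~.
\end{equation}
As $N^\wedge(t)^{q-1}\geq N^\wedge(1/2)^{q-1}t^{1-1/q}$, this gives (\ref{eq:old}) with $r=q$. For $q\geq2$ and convex $N$, a bound of the form (\ref{eq:simple}) is implicit in the proof in \cite{MilConverse}. For $q<2$ it improves (\ref{eq:old}) by a factor of order at least $(\sqrt\kappa/D)^{2-q}$ when $D\leq\sqrt\kappa$. By the second part of the theorem, $D^q$ is the true order as $D\to0$ whenever $\kappa>0$.
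\end{rem}

\subsection{Comparison functions}

All the geometric information we need is contained in the following notion.

\begin{dfn*}
A $1$-Lipschitz function $T:\Omega\to\Real$ is a \emph{comparison function of type $(v,P,H)$} if $\mu\set{T\leq0}=v$ and the law of $T$ under $\mu$ has density $\theta J$, where $\theta:\Real\to[0,1]$ is non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$.
\end{dfn*}

In this case $V(\Real)\supset(0,1)$, so the model measure of the same type exists. The function $T$ is also of type $(v,P',H)$ for any $P'\geq P$, and $-T$ is of type $(1-v,P,-H)$. For Lipschitz $g$ we have $\abs{\nabla(g\circ T)}\leq|g'|\circ T$ almost everywhere. Finally, since $\set{T\leq x}_\eps\subset\set{T<x+\eps}$, we have for all $x \in \Real$:
\begin{equation} \label{eq:levels}
\mu\set{T\leq x}\text{ lies between }v\text{ and }V(x) ~,\qquad\mu^+\set{T\leq x}\leq J(x) ~,
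\end{equation}
and even $\mu^+\set{T\leq x}\leq\theta(x)J(x)$ for $x>0$.

The next lemma is a form of the Heintze--Karcher theorem \cite{HeintzeKarcher}, extended to densities by Bayle \cite{Bayle} and Morgan \cite{MorganDensity}.

\begin{lem} \label{lem:HK}
Under the smooth assumptions, for every $v\in(0,1)$ there is a comparison function of type $(v,I(v),H)$ for some $H\in\Real$.
\end{lem}

\begin{proof}
We use the following facts from Geometric Measure Theory; see \cite{MorganRegularity}, \cite{Gromov} and \cite[Sections 2 and 3]{MilCDD}. (On the line they are elementary.) There is an open set $A$ with $\mu(A)=v$ whose boundary consists of a $C^2$ hypersurface $\Sigma$ and a closed singular set of codimension at least $8$ in $M$. The weighted area of $\Sigma$ is $I(v)$, and its weighted mean curvature with respect to the outer normal $\mathbf n$ is a constant $H$. Any point of $\partial A$ which is nearest to some point off $\partial A$ belongs to $\Sigma$.

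Let $T$ be the signed distance from $\partial A$, negative in $A$. For $y\in\Sigma$, the numbers $x$ with $T(\exp_y(x\mathbf n))=x$ form an interval $K_y\ni0$. Up to null sets, the normal exponential map is a bijection from $\set{(y,x);x\in K_y}$ onto $M$. Its weighted Jacobian $J_y(x)$ satisfies $J_y(0)=1$ and $(\log J_y)'(0)=H$, and the Riccati equation gives $(\log J_y)''\leq\kappa$ in the interior of $K_y$. Hence $1_{K_y}(x)J_y(x)e^{-Hx-\kappa x^2/2}$ is at most $1$, non-decreasing for $x<0$ and non-increasing for $x>0$. By the area formula, its weighted average over $y\in\Sigma$ is the required $\theta(x)$.
\end{proof}

\begin{lem} \label{lem:compact}
Let $\mu_k\to\mu$ in total variation, and let $T_k$ be comparison functions for $\mu_k$ of types $(v_k,P_k,H_k)$, with $v_k\to v\in(0,1)$ and $\sup P_k<\infty$. Then along a subsequence, the types converge to the type of a comparison function for $\mu$.
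\end{lem}

\begin{proof}
Let $\eta=\min(v,1-v)/3$, and choose a ball $B$, of diameter $R$ say, with $\mu(B)>1-\eta$. For large $k$, both $B\cap\set{T_k>0}$ and $B\cap\set{T_k<0}$ have $\mu_k$-measure at least $\eta$. Hence $|T_k|\leq R$ on $B$, and:
\[
\eta\leq P_k\int_0^R\exp(-|H_k|x+\kappa x^2/2)dx ~.
\]
So $P_k$ is bounded away from $0$ and $H_k$ is bounded. By the theorems of Arzel\`a--Ascoli and Helly, along a subsequence the types converge, $T_k\to T$ locally uniformly and $\theta_k\to\theta$ pointwise. The laws of $T_k$ under $\mu_k$ converge weakly to the law of $T$ under $\mu$, which therefore has density $\theta J$ and gives mass $v$ to $(-\infty,0]$.
\end{proof}

In view of (\ref{eq:levels}) at $x=0$, the two lemmas show that under the smooth assumptions, $I$ is lower semi-continuous on $(0,1)$ and $I(v)=I(1-v)$. The passage to the non-smooth case also uses:

\begin{lem} \label{lem:approx}
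Let $\mu_k\to\mu$ in total variation, where $\mu_k$ satisfy the smooth assumptions and have profiles $I_k$. Then there are $t_k\to t$ in $(0,1/2]$ with $\limsup I_k(t_k)\leq\tilde I(t)$.
\end{lem}

\begin{proof}
Given $\eta>0$, choose $A$ with $\mu(A)\in\set{t,1-t}$ and $\eps>0$ such that $\mu(A_\eps\setminus A)<\eps(\tilde I(t)+\eta)<\eta$. For large $k$ these inequalities hold for $\mu_k$ too. The monotone function $r\mapsto\mu_k(A_r)$ then has derivative less than $\tilde I(t)+\eta$ at some $r\in(0,\eps)$. This derivative bounds $\mu_k^+(A_r)$, and $|\mu_k(A_r)-\mu(A)|<2\eta$ for large $k$. Now use the symmetry of $I_k$, and let $\eta\to0$ slowly with $k$.
\end{proof}

We will need one more elementary fact.

\begin{lem} \label{lem:short}
Let $\theta:(0,\infty)\to[0,1]$ be non-increasing and not identically zero, and define $S(x)\in(0,x]$ by $\int_0^{S(x)}J=\int_0^x\theta J$. Then $\theta(x)J(x)\leq J(S(x))$ for all small $x>0$. If $\kappa=0$, this holds for all $x>0$.
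\end{lem}

\begin{proof}
Let $W(x):=\int_0^xJ$. The function $J'W-J^2$ is negative near $0$, and equals $-PJ$ when $\kappa=0$. So $J/W$ is decreasing in the stated range. Since $\theta(x)W(x)\leq W(S(x))$, we obtain $\theta(x)J(x)\leq W(S(x))J(x)/W(x)\leq J(S(x))$.
\end{proof}

\subsection{Case of Orlicz-Sobolev inequalities}

The minimizer of measure $t$ may produce a model measure with the wrong orientation. In that case we use a different minimizer.

\begin{prop} \label{prop:select1}
There is a comparison function of type $(v,P,H)$ with $v\leq1/2$, whose model measure $\nu$ belongs to $\M_\kappa$ and satisfies $j_\nu(t)\leq\tilde I(t)$.
\end{prop}

\begin{proof}
The quantities $J'(m)$ and $j_\nu(t)$ depend continuously on the type and on $t$. So by Lemmas \ref{lem:compact} and \ref{lem:approx} it suffices to treat the smooth case, provided we also ensure that $v\geq t$ and $P\leq I(t)$.

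Let $T$ be of type $(t,I(t),H)$. If $H\geq0$ we are done, and if $t=1/2$ we can arrange this by replacing $T$ with $-T$. So assume that $H<0$ and $t<1/2$. For $x>0$ with $H+\kappa x\leq0$ we have $J(x)<I(t)=I(1-t)$, so $\mu\set{T\leq x}\neq1-t$ by (\ref{eq:levels}). By continuity, $\mu\set{T\leq x}<1-t$ for all these $x$, which forces $\kappa>0$. Taking $x=x_0:=-H/\kappa$ in (\ref{eq:levels}), we get:
\[
\min_{[t,1-t]}I\leq J(x_0)<I(t) ~.
\]
If $V(x_0)\leq1/2$, then $m\geq x_0$, so $J'(m)\geq0$ and $T$ is as required.

Suppose that $V(x_0)>1/2$. The above minimum is attained at some $v\in(t,1/2]$. Let $T'$ be of type $(v,I(v),H')$. Then $H'=0$, since otherwise a nearby level set of $T'$ would contradict minimality, by (\ref{eq:levels}). So $T'$ is also of type $(v,J(x_0),0)$, and the model measure $\nu\in\M_\kappa$ of this type has density $J(x_0+x)$. Since $v-t<V(x_0)-t=\int_{-x_0}^0J(x_0+x)dx$, the $t$-quantile of $\nu$ lies in $[-x_0,0]$. Hence $j_\nu(t)\leq J(0)=I(t)$.
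\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ and $\nu$ be given by Proposition \ref{prop:select1}, and assume (\ref{eq:OS}) and (\ref{eq:growth}). By Proposition \ref{prop:Hardy}, we need to verify (\ref{eq:Hardy}) for given $\phi$ and $g$.

We have $m\geq0$ and $\mu\set{T>m}\geq1/2$, so $\theta>0$ on $(0,m]$. The function $g\circ T$ may have too small a norm, because of the mass lost where $\theta<1$, and we compensate by making it steeper there. Let $\bar\theta:=1$ on $(-\infty,0]$ and $\bar\theta:=\theta$ on $(0,m]$, and set:
\[
G(x):=\int_{\min(x,m)}^m\phi(y)\,\bar\theta(y)^{-1/q}dy ~.
\]
Then $G\circ T$ is Lipschitz, has median $0$, and:
\begin{equation} \label{eq:energy}
\int\abs{\nabla(G\circ T)}^qd\mu\leq\int_{-\infty}^m\phi^q\,\frac{\theta}{\bar\theta}\,J\,dx\leq\int\phi^qd\nu ~.
\end{equation}
Since $\bar\theta$ is non-increasing, $G\geq\bar\theta^{-1/q}g$ on $(-\infty,m]$. Fix $\lambda>0$. On $(0,m]$, the growth condition gives $\theta N(G/\lambda)\geq\theta N(\theta^{-1/q}g/\lambda)\geq N(g/\lambda)$, whence:
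\[
\int_{\set{T>0}}N(G(T)/\lambda)d\mu\geq\int_{(0,\infty)}N(g/\lambda)d\nu ~.
\]
For $x\leq0$ we have $G(x)\geq g(x)$, and $\mu\set{T\leq x}\geq\nu(-\infty,x]$ by (\ref{eq:levels}). As $g$ is non-increasing:
\[
\int_{\set{T\leq0}}N(G(T)/\lambda)d\mu\geq\int_{(-\infty,0]}N(g/\lambda)d\nu ~.
\]
Therefore $\norm{G\circ T}_{N(\mu)}\geq\norm{g}_{N(\nu)}$, which together with (\ref{eq:OS}) and (\ref{eq:energy}) proves (\ref{eq:Hardy}). This establishes the first assertion and (\ref{eq:optimal}).

Every $\nu$ competing in (\ref{eq:optimal}) satisfies the $\kappa$-semi-convexity assumptions, satisfies (\ref{eq:OS}) by Proposition \ref{prop:Hardy}, and has $\tilde I_\nu(t)\leq j_\nu(t)$. So (\ref{eq:optimal}) cannot be improved.

Finally, let $\kappa=0$ and define $S:\Real\to\Real$ by $V(S(x))=\mu\set{T\leq x}$. Then $S\circ T$ has law $\nu$. The function $S$ is locally Lipschitz, and Lemma \ref{lem:short}, applied to the laws of $T$ and of $-T$, gives $0 \leq S'=\theta J/(J\circ S)\leq1$ almost everywhere. So $S\circ T$ is $1$-Lipschitz.
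\end{proof}

\subsection{Case of capacitary inequalities}

Without the growth condition the lost mass cannot be compensated in this way. Instead we use a separate minimizer for each level, and show that one model measure controls all of them. The continuity argument below is akin to the differential inequalities for $I$ of Bavard--Pansu \cite{BavardPansu} and Bayle \cite{Bayle}.

\begin{prop} \label{prop:select2}
There is a comparison function $T$ of type $(v,P,H)$ with:
\[
t\leq v\leq1/2 ~,\qquad P\leq\tilde I(t) ~,\qquad H\geq0 ~,
\]
such that for every $s\in V^{-1}(0,1/2)$, some $1$-Lipschitz function $T_s$ satisfies:
\begin{equation} \label{eq:Ts}
\begin{gathered}
\mu\set{T_s\leq s}\geq V(s) ~,\qquad\mu\set{T_s\geq m}\geq1/2 ~,\\
\text{the law of $T_s$ is at most $J(x)dx$ on $(s,m)$} ~.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Assume first the smooth assumptions. Let $P:=\min_{[t,1-t]}I$, attained at $v\in[t,1/2]$, and let $T$ be of type $(v,P,H)$. If $v<1/2$, then $H\geq0$ by minimality and (\ref{eq:levels}) for small $x>0$. If $v=1/2$, we arrange $H\geq0$ by changing the sign of $T$. For $s\leq0$ we may take $T_s=T$, by (\ref{eq:levels}).

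Call $s\in[0,m)$ \emph{good} if $I(V(s))\leq J(s)$. We claim that for good $s$ there is a comparison function $T'$ of type $(V(s),J(s),H')$ with:
\begin{equation} \label{eq:slope}
H'\leq H+\kappa s ~.
\end{equation}
For $s=0$ take $T'=T$. For $s>0$ take $T'$ from Lemma \ref{lem:HK}, and suppose that (\ref{eq:slope}) fails. Then:
\[
J(s)\exp(-H'x+\kappa x^2/2)<J(s-x)\qquad\forall x>0 ~.
\]
By (\ref{eq:levels}), the set $\set{T'\leq-s}$ then has measure in $[v,V(s)]\subset[t,1-t]$, and boundary measure less than $J(0)=P$. This contradicts the definition of $P$, and proves the claim.

By (\ref{eq:slope}), the law of $T'$ has density $\theta_1(x)J(s+x)$ on $(0,\infty)$, with $\theta_1\leq1$ non-increasing. This has two consequences. First, $T_s:=s+T'$ satisfies (\ref{eq:Ts}). Second, applying Lemma \ref{lem:short} to $\theta_1$ and $J(s+\cdot)$, we find that for small $x>0$ the set $\set{T'\leq x}$ has measure $V(s+S(x))$ and boundary measure at most $J(s+S(x))$. So each good point is a limit of larger good points. The set of good points contains $0$ (if $m>0$), and is closed in $[0,m)$ by lower semi-continuity of $I$. Hence every $s\in[0,m)$ is good, and the smooth case follows.

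In general, apply the smooth case to $\mu_k$ and $t_k$ from Lemma \ref{lem:approx}. By Lemma \ref{lem:compact}, we may assume that the types converge to the type $(v,P,H)$ of a comparison function for $\mu$. Fix $s\in V^{-1}(0,1/2)$. For large $k$ the corresponding functions $T_{k,s}$ are defined, and a fixed large ball meets both $\set{T_{k,s}\leq s}$ and $\set{T_{k,s}\geq m_k}$, where $m_k \to m$ are the medians. So a subsequence converges locally uniformly to a $1$-Lipschitz function $T_s$. The three conditions in (\ref{eq:Ts}) are preserved under weak convergence of the laws.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Let $\nu\in\M_\kappa$ have the type given by Proposition \ref{prop:select2}, so that $j_\nu(v)=P\leq\tilde I(t)$, and write $a=V(s)$. Let $g$ decrease from $1$ to $0$ on $[s+\eps,m-\eps]$, with $-g'$ proportional to $J^{1-p}$ there, and be constant on either side. By (\ref{eq:Ts}):
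\[
Cap^\mu_q(a,1/2)\leq\norm{\abs{\nabla(g\circ T_s)}}_{L_q(\mu)}\leq\brac{\int_{s+\eps}^{m-\eps}J^{1-p}}^{-1/p} ~.
\]
Let $\eps\to0$ and apply Proposition \ref{prop:model-cap}. For the last assertion, suppose that the implication holds on $\M_\kappa$ and that $Cap^\mu_q(\cdot,1/2)\geq G$. Then $Cap^\nu_q(\cdot,1/2)\geq G$, and so $\tilde I(t)\geq j_\nu(v)\geq\tilde I_\nu(v)\geq F(v)\geq F(t)$. The other direction is trivial.
\end{proof}

\subsection{Case of Poincar\'e inequalities}

Here both sides of the minimizer must be used. We pair points at equal mass from it on the two sides, and show that a non-zero mean curvature can only help. The inequality $\tau\geq\tau_0$ below is of the kind underlying Gallot's bound on the Cheeger constant in terms of the diameter \cite{Gallot}; we need its differential form.

\begin{proof}[Proof of Theorem \ref{thm:Buser}]
Note that $h<\infty$, since balls of almost every radius about a given point have finite boundary measure. Let $b>h$ and choose $t$ with $\tilde I(t)\leq bt$. Proposition \ref{prop:select2} gives a comparison function $T$ of type $(v,P,H)$ with $v\leq1/2$, $H\geq0$ and $P\leq bv$. Increasing $P$, we may assume that $P=bv$.

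For $u\in(0,v)$, define $x_\pm=x_\pm(u)>0$ by $V(\pm x_\pm)=v\pm u$. Let $\tau=(x_++x_-)/2$ and $z=(x_+-x_-)/2$ be the half-length and the midpoint of $[-x_-,x_+]$. Since $H\geq0$, we have $z\leq0$. Also $J'(z)\geq0$. Indeed, otherwise $J(z-y)>J(z+y)$ for all $y>0$, and $[-x_-,z]\subset[-x_-,0]$ would carry more than half of the mass of $[-x_-,x_+]$. It follows that $J(z)\leq J(0)=P$, and so:
\[
J(x_+)J(-x_-)=J(z)^2e^{\kappa\tau^2}\leq P^2e^{\kappa\tau^2} ~.
\]
By the arithmetic-geometric means inequality:
\begin{equation} \label{eq:tau}
\tau'(u)=\frac12\brac{\frac1{J(x_+)}+\frac1{J(-x_-)}}\geq\frac{1}{P}e^{-\kappa\tau(u)^2/2} ~.
\end{equation}
Define $\tau_0(u)$ by $P\int_0^{\tau_0(u)}e^{\kappa x^2/2}dx=u$. Then $\tau\geq\tau_0$ by (\ref{eq:tau}), and $\tau_0(v)=L_b$.

Let $\phi\geq0$ be continuous with compact support in $(0,L_b)$, and let $g(x):=\int_0^x\phi$. Define a non-decreasing Lipschitz function $f$ on $\Real$ by $f(0)=0$,
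\[
f'(\pm x_\pm(u)):=\phi(\tau(u))\qquad\forall u\in(0,v) ~,
\]
and $f'=0$ elsewhere. By (\ref{eq:tau}):
\[
\int\abs{\nabla(f\circ T)}^qd\mu\leq\int(f')^qJ\,dx=2\int_0^v\phi(\tau(u))^qdu\leq2P\int_0^{L_b}\phi^qe^{\kappa x^2/2}dx ~.
\]
Let $Q$ be the quantile function of $T$. By (\ref{eq:levels}), $Q(v+u)\geq x_+(u)$ and $Q(v-u)\leq-x_-(u)$, so:
\[
f(Q(v+u))-f(Q(v-u))\geq f(x_+)-f(-x_-)=2g(\tau(u))\geq2g(\tau_0(u)) ~.
\]
By convexity of $|\cdot|^q$, we get for every $c\in\Real$:
\begin{align*}
\int|f\circ T-c|^qd\mu&\geq\int_0^v\brac{|f(Q(v+u))-c|^q+|f(Q(v-u))-c|^q}du\\
&\geq2\int_0^vg(\tau_0(u))^qdu=2P\int_0^{L_b}g^qe^{\kappa x^2/2}dx ~.
\end{align*}
We conclude that:
\begin{equation} \label{eq:half}
\lambda_q(\mu)\int_0^{L_b}g^qe^{\kappa x^2/2}dx\leq\int_0^{L_b}\phi^qe^{\kappa x^2/2}dx ~.
\end{equation}

Now fix $\phi$ and let $b\downarrow h$. If $h=0$ then $L_b\to\infty$, and $\lambda_q(\mu)=0$ follows. Otherwise we obtain (\ref{eq:half}) with $b=h$, and by density it holds for all non-negative $\phi\in L_q(0,L_h)$. Given a locally Lipschitz $w$ on $\Real$, apply it to $\phi(x)=|w'(x)|$ and to $\phi(x)=|w'(-x)|$. Adding the two gives $\lambda_q(\mu)\int|w-w(0)|^qd\sigma_h\leq\int|w'|^qd\sigma_h$, so $\lambda_q(\mu)\leq\lambda_q(\sigma_h)$.

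The density of $\sigma_h$ is at least $h/2$ on its support. So every set with measure in $(0,1)$ has boundary measure at least $h/2$, with equality for $(-\infty,0]$, and the Cheeger constant of $\sigma_h$ is $h$. For $\kappa=0$, $\sigma_h$ is uniform on an interval of length $2/h$, and its spectral gap is $\pi^2h^2/4$.
\end{proof}

\subsection{Explicit estimates}

\begin{proof}[Proof of Theorem \ref{thm:explicit}, part 1]
Let $T$ be given by Proposition \ref{prop:select2}. Put $\ell_0:=\ell(P/\sqrt\kappa)$ and:
\[
r:=\frac1{20}\min\brac{\frac{v\ell(v)}{P},\sqrt{\frac{\ell_0}{\kappa}}} ~.
\]
We will find an interval $K$ on which $J\leq Pe^{q/2}$, such that either $K=[-r,0]$ and $\int_KJ\leq v/2$, or $K=[0,r]$ and $\int_KJ\leq1/2-v$. Given this, let $g$ decrease linearly from $1$ to $0$ across $K$. Then $\mu\set{g\circ T=1}\geq v/2\geq t/2$ and $\mu\set{g\circ T=0}\geq1/2$, so:
\[
Cap_q(t/2,1/2)\leq\sqrt e\,P^{1/q}r^{1/q-1}\leq20\sqrt e\,\Gamma(v,P)\leq33\,\Gamma(t,\tilde I(t)) ~.
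\]

Suppose first that $H>\max(4P/v,\sqrt{\kappa\ell_0})$. Then $\kappa r\leq H$, so $J(-x)\leq Pe^{-Hx/2}$ for $x\in[0,r]$. Hence $\int_{-r}^0J\leq2P/H\leq v/2$, and we take $K=[-r,0]$.

Otherwise, let $u:=\min(v,P/\sqrt\kappa)$, so that $\ell(u)=\max(\ell(v),\ell_0)$. Then $Hr+\kappa r^2/2\leq\ell(u)/2$, so $J\leq Pe^{\ell(u)/2}\leq Pe^{q/2}$ on $[-r,r]$. Also $Pr\leq u\ell(u)/20$. Therefore the integral of $J$ over each of $[-r,0]$ and $[0,r]$ is at most:
\[
\frac{u\,\ell(u)e^{\ell(u)/2}}{20}\leq\frac{ue^{\ell(u)}}{20}\leq\frac{eu+1}{20}\leq\frac18 ~.
\]
We take $K=[0,r]$ if $v\leq1/4$, and $K=[-r,0]$ if $v>1/4$.

The remaining assertions follow from (\ref{eq:cap-inq}), since $N^\wedge(t)\leq2N^\wedge(t/2)$ under (\ref{eq:growth}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}, part 2]
By (\ref{eq:growth}), $N^\wedge(a)\leq N^\wedge(t)\max(1,a/t)^{1/q}$. In view of the converse to (\ref{eq:cap-inq}) recalled in Subsection \ref{subsec:known}, it suffices to find $\nu\in\M_0\cup\M_\kappa$ with $j_\nu(t)=P$ and:
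\begin{equation} \label{eq:example}
Cap^\nu_q(a,1/2)\geq\frac1{18}\Gamma(t,P)\max(1,a/t)^{1/q}\qquad\forall a\in(0,1/2) ~.
\end{equation}

Suppose that the maximum defining $\Gamma(t,P)$ is attained by its first term. Let $\nu\in\M_0$ be of type $(t,P,P/(2t))$, so that $j_\nu(s)=P(s+t)/(2t)$. We have:
\[
\int_a^{1/2}\frac{ds}{(s+t)^p}\leq(a+t)^{1-p}\min(q-1,\log(1/t))\leq(a+t)^{1-p}\ell(t) ~.
\]
Proposition \ref{prop:model-cap} now gives $Cap^\nu_q(a,1/2)\geq\frac12\Gamma(t,P)(1+a/t)^{1/q}$.

Otherwise $\kappa>0$, and by scaling we may assume that $\kappa=1$. Then $P\leq t\ell(t)\leq qt$. Let $\nu\in\M_1$ be of type $(t,P,0)$, and write $a=V(s)$ and $s_+=\max(s,0)$. For $x=s$ and $x=m$ we have $P\int_0^{|x|}e^{y^2/2}dy\leq1/2$, which gives $|x|\leq3\sqrt{\log(e+1/P)}$. Moreover, $J(x)\geq J(s_+)e^{(x-s_+)^2/2}$ on $[s,m]$. Hence:
\[
\int_s^mJ^{1-p}\leq J(s_+)^{1-p}\min\brac{m-s,\sqrt{2\pi(q-1)}}\leq6J(s_+)^{1-p}\sqrt{\ell(P)} ~.
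\]
Finally, $\int_0^xe^{y^2/2}dy\leq e^{x^2/2}$ for $x\geq0$, so:
\[
J(s_+)\geq\max(P,a-t)\geq\frac{P}{2q}\max(1,a/t) ~.
\]
As $(2q)^{1/q}\leq3$, Proposition \ref{prop:model-cap} yields (\ref{eq:example}).
\end{proof}

We end with the $q$-log-Sobolev inequalities, $1<q\leq2$. By a result of Bobkov and Zegarlinski \cite[Proposition 3.1]{BobkovZegarlinski} (see also \cite[Subsection 2.2]{MilConverse}), they are equivalent up to universal constants to (\ref{eq:OS}) with $N(x)=x^q\log(1+x^q)$. This $N$ satisfies (\ref{eq:growth}), and $N^\wedge(t)^q$ is comparable to $t\log(1/t)$ on $(0,1/2]$. Since $1\leq\ell\leq2$ in this range of $q$, Theorem \ref{thm:explicit} gives the optimal form of the final corollary of \cite{MilConverse}:

\begin{cor}
Let $1<q\leq2$. Under the $\kappa$-semi-convexity assumptions, the inequality:
\[
\forall f\in\F\qquad D\brac{\int|f|^q\log\frac{|f|^q}{\int|f|^qd\mu}\,d\mu}^{1/q}\leq\norm{\abs{\nabla f}}_{L_q(\mu)}
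\]
implies, with a universal constant $c>0$:
\[
\tilde I(t)\geq c\,t\min\brac{D\log^{1/q}\frac1t,\ \frac{D^q}{\kappa^{(q-1)/2}}\log\frac1t}\qquad\forall t\in(0,1/2] ~.
\]
Up to the value of $c$, this is best possible for each $q$, $D$, $\kappa$ and $t$.
\end{cor}

\end{document}
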